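\documentclass[envcountsame]{llncs}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\FR}{\mathit{FR}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\val}{\mathit{val}}
\newcommand{\prof}[1]{\llbracket #1\rrbracket}
\newcommand{\sy}[1]{\mathtt{#1}}
\newcommand{\EXP}{\textsc{ExpTime}}
\newcommand{\TOWER}{\textsc{Tower}}
\newcommand{\parag}[1]{\paragraph{\textbf{#1}}}

\title{Deciding Termination of\\ Left-Linear Growing Rewrite Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that termination is decidable, and \EXP-complete, for
\emph{left-linear growing} term rewrite systems. Earlier decision procedures
need a further restriction: almost orthogonality, right-linearity or
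shallowness. We start from \emph{formative reductions}, which postpone every
step that is not needed to create a pattern, and record in a finite algebra
what the postponed steps can still achieve. The method extends to a class of
many-sorted systems whose rules may take data apart. For this class,
termination is \TOWER-complete.
\end{abstract}

\section{Introduction}\label{sec:intro}

In~\cite{NT02} T.\ Nagaya and Y.\ Toyama study left-linear \emph{growing} term
rewrite systems (TRSs), extending work of F.\ Jacquemard~\cite{Jac96}. A growing
rule may test its arguments against arbitrary patterns and may have any
right-hand side, but it can only pass on an argument as a whole. Nagaya and
Toyama prove that reachability is decidable for all left-linear growing
systems. For termination, they obtain decidability only if the system is also
almost orthogonal.

Two more subclasses have been handled since: the left-linear shallow
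systems~\cite{WS06} and the linear growing systems~\cite{DSS10}. Without
left-linearity, termination is undecidable even for flat
systems~\cite{BGHT10}. To our knowledge, the question for the full class of
left-linear growing systems has remained open. The difficulty lies in the
combination of overlapping and duplicating rules. The copies of a term may be
reduced in incompatible ways, so an infinite reduction may have to carry
unevaluated arguments of unbounded size.

On the other hand, C.\ Fuhs and C.\ Kop~\cite{FK14} show that leaving arguments
unevaluated never does harm: a reduction towards a linear pattern can be made
\emph{formative}, by postponing all steps which do not help to create that
pattern. They use this to drop constraints from termination proofs. We will use
it to decide termination. If an argument is passed on untouched, then all that
matters about it is which patterns it can still be made to match. For growing
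rules this information is finite, and it can be computed exactly.

This gives the following results. Termination of left-linear growing TRSs is
\EXP-complete, and the terminating ground terms of such a system form an
effectively regular set. The lower bound holds for flat systems, so it also
determines the complexity for the left-linear shallow systems of~\cite{WS06}.
Moreover, decidability extends to many-sorted systems in which a rule may
extract a component from an argument, provided that the component has a lower
sort. For these \emph{stratified} systems, termination is \TOWER-complete.

The text has the following structure. Section~\ref{sec:prelim} recalls
dependency pairs and formative reductions. Section~\ref{sec:profiles} introduces
the finite algebra, and Section~\ref{sec:decide} uses it to decide termination.
The lower bounds are proved in Section~\ref{sec:lower}, and
Section~\ref{sec:concl} discusses related and future work.

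\section{Preliminaries}\label{sec:prelim}

As in~\cite{FK14}, we work with many-sorted rewriting. An ordinary TRS is a
system with a single sort.

\parag{Many-sorted TRSs}
We fix finitely many sorts, a finite signature $\Sigma$ of symbols
$f : [\kappa_1 \times \dots \times \kappa_n] \Rightarrow \iota$, and infinitely
many variables of every sort. Terms and substitutions are well-sorted. A
\emph{rule} $\ell \to r$ consists of two terms of the same sort, where $\ell$ is
not a variable and contains all variables of $r$. A \emph{many-sorted TRS
(MTRS)} is a finite set $\R$ of rules. We write $\to$ for its rewrite relation.
The root symbols of left-hand sides are \emph{defined}. A term is
\emph{terminating} if it starts no infinite reduction, and $\R$ is terminating
if every term is.

A rule $\ell \to r$ is \emph{left-linear} if no variable occurs twice in $\ell$.
A variable of $\ell$ is \emph{kept} if it occurs in $r$. The rule is
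\emph{growing} if kept variables occur in $\ell$ only at depth~$1$. It is
\emph{shallow} if all variables on both sides occur at depth at most~$1$, and
\emph{flat} if both sides have height at most~$1$. A system has one of these
properties if all its rules do.

\begin{example}\label{ex:running}
Our running example is a variation on a system of Toyama~\cite{Toy87}:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
1.\ \sy{c} \to \sy{a} & 3.\ \sy{s}(\sy{a}) \to \sy{a} &
5.\ \sy{h}(\sy{a},\sy{b},x) \to \sy{h}(x,x,\sy{s}(x)) \\
2.\ \sy{c} \to \sy{b} & 4.\ \sy{s}(\sy{b}) \to \sy{b} &
\end{array}
\]
It is left-linear and growing, but not almost orthogonal, right-linear or
shallow. It does not terminate, since
$\sy{h}(\sy{a},\sy{b},\sy{s}^n(\sy{c})) \to^+
\sy{h}(\sy{a},\sy{b},\sy{s}^{n+1}(\sy{c}))$ for all $n$. This reduction must
leave the third argument alone: after any step in $\sy{s}^n(\sy{c})$, the result
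no longer reduces to both $\sy{a}$ and $\sy{b}$.
\end{example}

\parag{Dependency Pairs}
For every defined symbol $f$, let $f^\sharp$ be a new \emph{marked} symbol with
the same argument sorts and a fresh output sort. The set $\DP(\R)$ contains
$f^\sharp(\vec l) \to g^\sharp(\vec r)$ whenever $f(\vec l) \to r$ is in $\R$ and
$g(\vec r)$ is a subterm of $r$ with $g$ defined. A \emph{DP problem}
$(\Pa,\R)$ consists of an MTRS $\R$ and a finite set $\Pa$ of rules with marked
symbols at the root of both sides, and nowhere else. A \emph{$(\Pa,\R)$-chain} is
a sequence of rules $\ell_i \to r_i \in \Pa$ and substitutions $\gamma_i$, for
$i \in \mathbb{N}$, such that $r_i\gamma_i \to^* \ell_{i+1}\gamma_{i+1}$. Thus,
our chains are always infinite; we do not require them to be minimal. A term $u$
\emph{starts} the chain if $u \to^* \ell_0\gamma_0$.

\begin{theorem}[following \cite{AG00}]\label{thm:dp}
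A term is non-terminating if and only if it has a subterm $f(\vec t)$, with $f$
defined, such that $f^\sharp(\vec t)$ starts a $(\DP(\R),\R)$-chain.
\end{theorem}

This is what the usual proof shows: a chain unfolds to an infinite reduction,
and a minimal non-terminating subterm starts a chain.

\parag{Formative Reductions}
Let $\R$ be left-linear and $\ell$ a linear term. A \emph{formative} reduction
from $s$ to an instance of $\ell$ is defined inductively. If $\ell$ is a
variable, then the reduction is empty. If $\ell = f(\vec l)$, then it consists
of formative reductions of the arguments to instances of the $l_i$. These may be
preceded by a formative reduction to an instance of some left-hand side and a
root step with that rule. Fuhs and Kop show that if $s \to^* \ell\gamma$, then
$s$ has a formative reduction to some $\ell\delta$ with
$\delta(x) \to^* \gamma(x)$ for all $x$ in $\ell$
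\cite[Lemma~13 and its proof]{FK14}.

For an arbitrary DP problem, the \emph{formative rules} $\FR(\Pa,\R)$ are the
least subset $F$ of $\R$ with the following properties. If $f(\dots)$ is a
subterm of a left-hand side in $\Pa \cup F$, then $F$ contains all rules whose
right-hand side has root $f$ or is a variable of the output sort of $f$. If
$\Pa \cup F$ is not left-linear, then $F = \R$.

\begin{lemma}[{\cite[Lemmas 12 and 16]{FK14}}]\label{lem:fk}
If there is a $(\Pa,\R)$-chain, then there is a $(\Pa,\FR(\Pa,\R))$-chain.
\end{lemma}

\section{Profiles}\label{sec:profiles}

With sorts, we can be more liberal than the definition of a growing rule. A kept
variable may occur deep in a left-hand side, as long as we cannot keep
descending forever.

\begin{definition}\label{def:strat}
A set of rules is \emph{stratified} if it is left-linear and there is a function
$\rank$ from sorts to $\mathbb{N}$ with the following property. If $p$ is a
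non-variable proper subterm of a left-hand side, and $x$ is a kept variable of
that rule which occurs in $p$, then the sort of $x$ has a smaller rank than the
sort of $p$. The largest rank is called the \emph{height}.
\end{definition}

A growing rule has no such pair $(p,x)$. Hence the left-linear growing systems
are exactly the stratified systems of height~$0$. In general, we only need to
check that a graph on the sorts is acyclic, and the height can be chosen smaller
than the number of sorts. If $\R$ is stratified, then so is $\DP(\R) \cup \R$,
with the same ranks.

\begin{example}
Give the sort of lists a higher rank than the sort of their elements. Then the
rules $\sy{hd}(\sy{cons}(x,y)) \to x$ and
$\sy{f}(\sy{cons}(x,y),z) \to \sy{f}(z,\sy{cons}(x,z))$ are stratified, although
they are not growing. The rule $\sy{tl}(\sy{cons}(x,y)) \to y$ is not
stratified.
\end{example}

Until the end of this section, fix a DP problem $(\Pa,\R)$ such that
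$\Pa \cup \R$ is stratified. We first need a language to say what is expected of
an unevaluated term. As the term may be copied before it is evaluated, this
language uses \emph{sets} of requirements, each of which may be met by a
different reduction.

\begin{definition}
\emph{Demands} are defined inductively: if
$f : [\kappa_1 \times \dots \times \kappa_n] \Rightarrow \iota \in \Sigma$ and
each $\Phi_i$ is a finite set of demands of sort $\kappa_i$, then
$f(\Phi_1,\dots,\Phi_n)$ is a demand of sort $\iota$. We write
$t \models f(\Phi_1,\dots,\Phi_n)$ if $t \to^* f(t_1,\dots,t_n)$ for some terms
with $t_i \models \Phi_i$. Here, $t \models \Phi$ means that $t \models d$ for
all $d \in \Phi$.

Let $\Gamma$ map variables to finite sets of demands of their sort. We write
$\delta \models \Gamma$ if $\delta(x) \models \Gamma(x)$ for the variables under
consideration. For a term $p$, the set of demands $p[\Gamma]$ is given by
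$x[\Gamma] = \Gamma(x)$ and
$f(p_1,\dots,p_n)[\Gamma] = \{ f(p_1[\Gamma],\dots,p_n[\Gamma]) \}$.
\end{definition}

\begin{lemma}\label{lem:pattern}
\begin{enumerate}
\item If $s \to^* t$ and $t \models \Phi$, then $s \models \Phi$.
\item If $p$ is linear, then $t \models p[\Gamma]$ if and only if
  $t \to^* p\delta$ for some $\delta \models \Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds by definition. For the second, we use induction on $p$. If
$p$ is a variable and $t \models \Gamma(p)$, then we take $\delta(p) = t$ and do
no steps at all. The converse is the first claim.

Let $p = f(\vec p)$. If $t \models p[\Gamma]$, then $t \to^* f(\vec t)$ with
$t_i \models p_i[\Gamma]$. The induction hypothesis gives
$t_i \to^* p_i\delta_i$ with $\delta_i \models \Gamma$. As $p$ is linear, the
$\delta_i$ can be joined into one substitution. Conversely, if
$t \to^* p\delta$ with $\delta \models \Gamma$, then
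$p_i\delta \models p_i[\Gamma]$ by the induction hypothesis, so
$t \models p[\Gamma]$. \qed
\end{proof}

Only finitely many demands will be relevant. This is the one place where the
ranks are needed.

\begin{definition}\label{def:profile}
We define finite sets $D_\iota$ by induction on $\rank(\iota)$. The set $D_\iota$
is the union of all $p[\Gamma]$ such that:
\begin{itemize}
\item $p$ is a non-variable proper subterm, of sort $\iota$, of the left-hand
  side of a rule in $\Pa \cup \R$;
\item for each variable $x : \kappa$ of $p$, we have
  $\Gamma(x) \subseteq D_\kappa$ if $x$ is kept by this rule, and
  $\Gamma(x) = \emptyset$ otherwise.
\end{itemize}
Let $D$ be the union of all $D_\iota$. An \emph{environment} for a rule maps each
kept variable $x : \kappa$ to a subset of $D_\kappa$, and the other variables to
$\emptyset$. The \emph{profile} of a term $t : \iota$ is
$\prof{t} = \{ d \in D_\iota \mid t \models d \}$.
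\end{definition}

Two closure properties follow directly. If $\Gamma$ is an environment for
$\ell \to r$ and $p$ is any proper subterm of $\ell$, then
$p[\Gamma] \subseteq D$. Consequently, if $f(\vec\Psi) \in D$, then each
$\Psi_i \subseteq D$.

To compute profiles, we read the definition of a formative reduction as a
recursive equation. A term $f(\vec t)$ meets a demand either without a root
step, or by first creating a left-hand side. In the latter case, the subterms
bound to variables are handed to the right-hand side, together with the demands
they can still meet.

\begin{definition}\label{def:algebra}
For $f : [\kappa_1 \times \dots \times \kappa_n] \Rightarrow \iota \in \Sigma$
and $\Phi_i \subseteq D_{\kappa_i}$, let $f_0(\vec\Phi) = \emptyset$. Let
$f_{m+1}(\vec\Phi)$ be the union of:
\begin{enumerate}
\item the set of all $f(\vec\Psi) \in D$ with $\Psi_i \subseteq \Phi_i$ for all
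  $i$;
\item all sets $r_m(\Gamma)$, where $\Gamma$ is an environment for a rule
  $f(\vec l) \to r \in \R$ and $l_i[\Gamma] \subseteq \Phi_i$ for all $i$.
\end{enumerate}
Here $r_m(\Gamma)$ is the value of $r$ when each symbol $g$ is interpreted by
$g_m$, and each variable $x$ by $\Gamma(x)$.
\end{definition}

Each $f_m$ is monotone in its arguments. By induction on $m$, it follows that
$f_m(\vec\Phi) \subseteq f_{m+1}(\vec\Phi)$. As $D$ is finite, the functions
stabilise. We denote their limits by $f_\A$, and the value of a term $u$ in the
resulting algebra $\A$ by $u_\A(\Gamma)$.

\begin{example}\label{ex:algebra}
For Example~\ref{ex:running} and its dependency pairs,
$D = \{\sy{a},\sy{b}\}$. We find $\sy{a}_\A = \{\sy{a}\}$,
$\sy{b}_\A = \{\sy{b}\}$, $\sy{c}_\A = D$, $\sy{s}_\A(\Phi) = \Phi$ and
$\sy{h}_\A(\vec\Phi) = \emptyset$. So all terms $\sy{s}^n(\sy{c})$ have the
value $D$.
\end{example}

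The algebra never promises too much:

\begin{lemma}\label{lem:sound}
If $\delta \models \Gamma$, then $u\delta \models u_\A(\Gamma)$ for all terms $u$
over $\Sigma$.
\end{lemma}

\begin{proof}
We show $u\delta \models u_m(\Gamma)$, for all $u$, $\delta$ and $\Gamma$, by
induction first on $m$, second on $u$. For a variable this is the assumption. Let
$u = f(\vec u)$ and $\Phi_i = (u_i)_m(\Gamma)$. By the second induction
hypothesis, $u_i\delta \models \Phi_i$. If $m = 0$ there is nothing to show, and
the demands from clause~1 are clearly met.

Consider a set $r_{m-1}(\Gamma')$ from clause~2, for a rule $f(\vec l) \to r$.
Then $u_i\delta \models l_i[\Gamma']$ for all $i$. By Lemma~\ref{lem:pattern}(2)
and left-linearity, $u\delta \to^* f(\vec l)\delta' \to r\delta'$ for some
$\delta' \models \Gamma'$. The first induction hypothesis gives
$r\delta' \models r_{m-1}(\Gamma')$, and we conclude with
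Lemma~\ref{lem:pattern}(1). \qed
\end{proof}

For the converse, let $\val(t)$ be the value of $t$ in $\A$ when all variables
are interpreted by $\emptyset$. The next lemma is the algebraic counterpart of
the postponement result of Fuhs and Kop: nothing is gained by doing a step
early.

\begin{lemma}\label{lem:postpone}
If $s \to t$, then $\val(s) \supseteq \val(t)$.
\end{lemma}

\begin{proof}
By monotonicity, it suffices to consider a root step $\ell\gamma \to r\gamma$.
Let $\Gamma$ be the environment with $\Gamma(x) = \val(\gamma(x))$ for all kept
$x$. Then $\val(r\gamma) = r_\A(\Gamma)$.

For every proper subterm $p$ of $\ell$ we have
$p[\Gamma] \subseteq \val(p\gamma)$, by induction on $p$. For a variable this
holds by the choice of $\Gamma$. For $p = g(\vec p)$, the only element of
$p[\Gamma]$ is in $D$, so clause~1 applies by the induction hypothesis. In
particular, the inclusion holds for the arguments of $\ell$. Clause~2 now gives
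$r_\A(\Gamma) \subseteq \val(\ell\gamma)$. \qed
\end{proof}

\begin{theorem}\label{thm:profile}
For all terms $t$ over $\Sigma$, $\prof{t} = \val(t)$. In particular,
$\prof{f(t_1,\dots,t_n)} = f_\A(\prof{t_1},\dots,\prof{t_n})$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:sound}, with the identity substitution, gives
$\val(t) \subseteq \prof{t}$. For the other inclusion, we show by induction on
$d \in D$ that $t \models d$ implies $d \in \val(t)$. Let $d = f(\vec\Psi)$ and
$t \to^* f(\vec t)$ with $t_i \models \Psi_i$. As $\Psi_i \subseteq D$, the
induction hypothesis gives $\Psi_i \subseteq \val(t_i)$. So
$d \in \val(f(\vec t))$ by clause~1, and $d \in \val(t)$ by
Lemma~\ref{lem:postpone}. \qed
\end{proof}

\section{Profiles in the Dependency Pair Framework}\label{sec:decide}

We can now replace the arguments in a chain by their profiles. Again, let
$\Pa \cup \R$ be stratified.

\begin{definition}
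The vertices of the \emph{profile graph} of $(\Pa,\R)$ are the expressions
$f^\sharp(\vec\Phi)$, where each $\Phi_i$ is a subset of $D$ of the right sort.
There is an edge from $f^\sharp(\vec\Phi)$ to $g^\sharp(\vec\Psi)$ if there is an
environment $\Gamma$ for a rule $f^\sharp(\vec l) \to g^\sharp(\vec r) \in \Pa$
such that
\[
l_i[\Gamma] \subseteq \Phi_i \ \text{ for all } i
\qquad\text{and}\qquad
\Psi_j = (r_j)_\A(\Gamma) \ \text{ for all } j .
\]
The \emph{vertex of} a term $f^\sharp(t_1,\dots,t_n)$ is
$f^\sharp(\prof{t_1},\dots,\prof{t_n})$. A vertex is \emph{live} if it starts an
infinite path.
\end{definition}

A cycle in the usual dependency graph need not correspond to a chain, as its
edges may be witnessed by unrelated substitutions. The profile graph does not
have this defect.

\begin{lemma}\label{lem:graph}
A term $f^\sharp(\vec t)$ starts a $(\Pa,\R)$-chain if and only if its vertex is
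live.
\end{lemma}

\begin{proof}
For the \emph{only if} part, suppose $f^\sharp(\vec t) \to^* \ell\gamma$ for some
$\ell \to r \in \Pa$, where $\ell = f^\sharp(\vec l)$ and
$r = g^\sharp(\vec r)$. It suffices to find an edge from the vertex of
$f^\sharp(\vec t)$ to the vertex of $r\gamma$, as we can then repeat the argument
along the chain. Let $\Gamma$ be the environment with
$\Gamma(x) = \prof{\gamma(x)}$ for all kept $x$, so $\gamma \models \Gamma$.
Marked symbols do not occur in $\R$, so $t_i \to^* l_i\gamma$. By
Lemma~\ref{lem:pattern}(2), $t_i \models l_i[\Gamma]$. As
$l_i[\Gamma] \subseteq D$, this means $l_i[\Gamma] \subseteq \prof{t_i}$. By
Theorem~\ref{thm:profile}, $(r_j)_\A(\Gamma) = \prof{r_j\gamma}$. This is the
required edge.

For the \emph{if} part, say that $f^\sharp(\vec t)$ \emph{meets} the vertex
$f^\sharp(\vec\Phi)$ if $t_i \models \Phi_i$ for all $i$. Every term meets its
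own vertex. Suppose that $f^\sharp(\vec t)$ meets $f^\sharp(\vec\Phi)$, and
consider an edge to $g^\sharp(\vec\Psi)$, given by
$f^\sharp(\vec l) \to g^\sharp(\vec r)$ and $\Gamma$. Then
$t_i \models l_i[\Gamma]$ for all $i$. By Lemma~\ref{lem:pattern}(2) and
left-linearity, $f^\sharp(\vec t) \to^* f^\sharp(\vec l)\delta$ for some
$\delta \models \Gamma$. By Lemma~\ref{lem:sound}, $g^\sharp(\vec r)\delta$ meets
$g^\sharp(\vec\Psi)$. Repeating this along an infinite path produces a chain.
\qed
\end{proof}

The second half of this proof follows the way in which Fuhs and Kop make a chain
formative~\cite[Lemma~16]{FK14}. They rebuild the chain pair by pair, keeping
the invariant that the new substitution reduces to the old one. Our invariant
$\delta \models \Gamma$ is weaker, and refers only to a finite object.

\begin{theorem}\label{thm:main}
It is decidable whether a DP problem $(\Pa,\R)$ with $\Pa \cup \R$ stratified has
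a chain. Hence, termination of stratified MTRSs is decidable. For fixed height
$k$ it is in $(k+1)$-\EXP. In particular, termination of left-linear growing
TRSs is in \EXP.
\end{theorem}

\begin{proof}
Compute $D$, the functions $f_\A$, the profile graph and its live vertices, which
are the vertices from which a cycle can be reached. By
Theorem~\ref{thm:profile}, the profiles of terms form the least family that
contains $\emptyset$ at every sort and is closed under the $f_\A$. So we can
also compute which vertices are the vertex of a term. By Lemma~\ref{lem:graph},
there is a chain if and only if one of them is live. For termination, take
$\Pa = \DP(\R)$, which has polynomial size, and use Theorem~\ref{thm:dp}.

Let $n$ be the size of $\Sigma$, $\Pa$ and $\R$ together, and let
$s = |D| + 1$. There are at most $2^{ns}$ argument tuples for each symbol, and at
most $2^{ns}$ environments for each rule. Every round of
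Definition~\ref{def:algebra} before the limit adds a demand to some
$f_m(\vec\Phi)$. So the whole computation takes time $2^{O(ns)}$. If $s_j$ is the
number of demands in $D$ whose sort has rank at most $j$, then $s_0 \leq n$ and
$s_{j+1} \leq n \cdot 2^{n s_j}$. Hence $s$ is at most $k$-fold exponential in a
polynomial in $n$. \qed
\end{proof}

\begin{example}\label{ex:graph}
In Example~\ref{ex:algebra}, the pair
$\sy{h}^\sharp(\sy{a},\sy{b},x) \to \sy{h}^\sharp(x,x,\sy{s}(x))$ with
$\Gamma(x) = D$ gives an edge from $\sy{h}^\sharp(D,D,D)$ to itself. This is the
vertex of $\sy{h}^\sharp(\sy{c},\sy{c},\sy{c})$, so the system does not
terminate.

Now replace rule~4 by $\sy{s}(\sy{b}) \to \sy{a}$. The pair can still follow
itself, so the dependency graph still has a cycle. However,
$\sy{b} \notin \sy{s}_\A(\Phi)$ for all $\Phi$. After one edge between
$\sy{h}^\sharp$-vertices, the third component lacks $\sy{b}$. After two such
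edges the second component does too, and the path ends. The
$\sy{s}^\sharp$-vertices have no outgoing edges, so the modified system
terminates.
\end{example}

The profile graph also tells us \emph{which} terms terminate.

\begin{theorem}\label{thm:regular}
The terminating ground terms of a stratified MTRS form an effectively regular
set. Hence it is decidable whether all terms in a given regular set terminate.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:dp} and Lemma~\ref{lem:graph}, $f(\vec t)$ is non-terminating
if and only if some $t_i$ is, or $f$ is defined and
$f^\sharp(\prof{t_1},\dots,\prof{t_n})$ is live. By Theorem~\ref{thm:profile}, a
deterministic bottom-up automaton can therefore compute the profile of a term,
together with a bit that says whether it terminates. Inclusion of regular tree
languages is decidable. \qed
\end{proof}

Since Theorem~\ref{thm:main} concerns arbitrary DP problems, it can be used as a
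processor in the dependency pair framework~\cite{GTS05}. For this, only part of
the system has to be stratified.

\begin{theorem}\label{thm:processor}
For DP problems $(\Pa,\R)$ such that $\Pa \cup \FR(\Pa,\R)$ is stratified, it is
decidable whether there is a chain.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fk}, and since $\FR(\Pa,\R) \subseteq \R$, we may replace $\R$
by $\FR(\Pa,\R)$. Then Theorem~\ref{thm:main} applies. \qed
\end{proof}

\parag{Discussion}
Both conditions of Definition~\ref{def:strat} are needed. Flat rules are growing,
and termination of flat TRSs is undecidable~\cite{BGHT10}, so we cannot drop
left-linearity. If the rank of $x$ were allowed to equal that of $p$, then every
left-linear TRS would be stratified. Termination of these is
undecidable~\cite{HL78}.

\section{Lower Bounds}\label{sec:lower}

We first show that the bound for growing systems is optimal.

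\begin{theorem}\label{thm:exp}
Termination of left-linear growing TRSs is \EXP-complete. It is \EXP-hard already
for left-linear flat TRSs.
\end{theorem}

\begin{proof}
Membership is part of Theorem~\ref{thm:main}. Given bottom-up tree automata
$A_1,\dots,A_n$ over a signature $\Sigma$, it is \EXP-hard to decide whether they
accept a common term~\cite{Sei94}. We may assume that $n \geq 2$, that the state
sets $Q_i$ are disjoint, and that $A_i$ has a single final state $q_i$. View the
states as new constants, and let $\R$ consist of all transitions
$f(p_1,\dots,p_m) \to p$ and the rule
\[
\sy{h}(q_1,\dots,q_n,x) \to \sy{h}(x,\dots,x,x) .
\]
If all automata accept $t$, then $\sy{h}(q_1,\dots,q_n,t)$ reduces to itself in
one or more steps.

Conversely, the only dependency pair comes from the last rule. So if $\R$ does
not terminate, then some term $t$ reduces to every $q_i$. A step whose result is
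a ground term over $\Sigma \cup Q_i$ must use a transition of $A_i$, so its
source is such a term as well. Thus $t$ is a ground term over both
$\Sigma \cup Q_1$ and $\Sigma \cup Q_2$, hence over $\Sigma$. Its reductions to
the $q_i$ are accepting runs. Since \EXP{} is closed under complement, the
claim follows. \qed
\end{proof}

For stratified systems, the tower of exponentials cannot be avoided either. We
use the class \TOWER{} of~\cite{Sch16}, where hardness is meant with respect to
elementary reductions. The proof passes through a small logic on words.

\begin{definition}
Let $\Lambda$ be a finite alphabet, $M$ a finite set of \emph{markers}, and
$\Delta = \Lambda \times 2^M$. \emph{Formulas} are given by
\[
\varphi ::= K \mid \varphi \wedge \varphi \mid \varphi \vee \varphi \mid
\Box\varphi \mid \exists m.\varphi ,
\]
where $m \in M$ and $K \subseteq \Delta^*$ is given by a finite automaton. A word
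$w \in \Delta^*$ satisfies $K$ if $w \in K$. It satisfies $\Box\varphi$ if all
its proper suffixes satisfy $\varphi$. It satisfies $\exists m.\varphi$ if some
\emph{$m$-variant} of $w$ satisfies $\varphi$, that is, a word which differs from
$w$ at most in the positions that carry $m$.
\end{definition}

\begin{lemma}\label{lem:logic}
From $\Delta$ and a formula $\varphi_0$ we can compute, in polynomial time, a
stratified MTRS that is non-terminating if and only if $\varphi_0$ is
satisfiable.
\end{lemma}

\begin{proof}
Let $k$ be the nesting depth of $\exists$ in $\varphi_0$. We treat different
occurrences of a subformula as distinct, and give an occurrence below $i$
quantifiers the \emph{depth index} $k-i$. We use sorts $W_0,\dots,W_k$, where
$W_j$ has rank $j$, and a sort $B$ of rank $0$ with a constant $\sy{ok}$. Each
$W_j$ has a constant $\sy{e}^j$ and unary symbols $a^j : [W_j] \Rightarrow W_j$
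for $a \in \Delta$. A word $w = a_1 \cdots a_n$ is represented by
$w^j = a_1^j(\cdots a_n^j(\sy{e}^j))$.

A subformula $\chi$ with index $j$ gets a symbol
$T_\chi : [W_j] \Rightarrow B$ and the following rules, for all $a \in \Delta$.
\begin{itemize}
\item For $\chi = K$, take an automaton that reads words from right to left, with
  new constants of sort $W_j$ as states. We add $\sy{e}^j \to q$ for initial $q$,
  $a^j(q) \to q'$ for its transitions, and $T_\chi(q) \to \sy{ok}$ for final $q$.
\item For $\chi = \varphi \wedge \psi$:
  $T_\chi(x) \to \sy{and}(T_\varphi(x),T_\psi(x))$ and
  $\sy{and}(\sy{ok},\sy{ok}) \to \sy{ok}$.
\item For $\chi = \varphi \vee \psi$: $T_\chi(x) \to T_\varphi(x)$ and
  $T_\chi(x) \to T_\psi(x)$.
\item For $\chi = \Box\varphi$: $\sy{e}^j \to \sy{c}_\chi$,\
  $a^j(x) \to \sy{s}_\chi(x,T_\varphi(x))$,\
  $\sy{s}_\chi(\sy{c}_\chi,\sy{ok}) \to \sy{c}_\chi$ and
  $T_\chi(\sy{c}_\chi) \to \sy{ok}$.
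\item For $\chi = \exists m.\varphi$: $\sy{e}^j \to \sy{b}_\chi(\sy{e}^{j-1})$,\
  $a^j(\sy{b}_\chi(x)) \to \sy{b}_\chi(b^{j-1}(x))$ for each $m$-variant $b$ of
  $a$, and $T_\chi(\sy{b}_\chi(x)) \to T_\varphi(x)$.
\end{itemize}
Finally, we add $\sy{e}^k \to \sy{p}_i$ and $a^k(\sy{p}_i) \to \sy{p}_i$ for
$i \in \{1,2\}$, and the rule
\[
\sy{h}(\sy{p}_1,\sy{p}_2,\sy{ok},x) \to \sy{h}(x,x,T_{\varphi_0}(x),x) ,
\]
where $\sy{h}$ has output sort $B$. The only kept variables below depth~$1$ are
the arguments of the symbols $\sy{b}_\chi : [W_{j-1}] \Rightarrow W_j$. So the
system is stratified.

Apart from $\sy{e}^j$ and the $a^j$, the symbols with output sort $W_j$ fall into
disjoint \emph{families}: one for each subformula, and $\{\sy{p}_1\}$ and
$\{\sy{p}_2\}$. A root step at sort $W_j$ always produces a root symbol in some
family, and later root steps stay in that family. So if $w^j$ reduces to a term
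with its root in a given family, then the first root step uses a rule of this
family. Moreover, steps inside an argument that this rule binds to a variable
can be postponed until after the root step. By induction on $w$, we obtain:
\begin{enumerate}
\item[(a)] $w^j \to^* q$ if and only if the automaton can reach $q$ on $w$;
\item[(b)] for $\chi = \Box\varphi$: $w^j \to^* \sy{c}_\chi$ if and only if
  $T_\varphi(v^j) \to^* \sy{ok}$ for all proper suffixes $v$ of $w$;
\item[(c)] for $\chi = \exists m.\varphi$: $w^j \to^* \sy{b}_\chi(u)$ if and only
  if $v^{j-1} \to^* u$ for some $m$-variant $v$ of $w$.
\end{enumerate}
By induction on $\chi$, again considering the first root step, it follows that
$T_\chi(w^j) \to^* \sy{ok}$ if and only if $w$ satisfies $\chi$. Hence, if $w$
satisfies $\varphi_0$, then $\sy{h}(\sy{p}_1,\sy{p}_2,\sy{ok},w^k)$ starts a
cyclic reduction.

For the converse, order the defined symbols as follows, from high to low:
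$\sy{h}$; the symbols $\sy{e}^j$ and $a^j$, by decreasing $j$; the $T_\chi$, by
decreasing size of $\chi$; and finally $\sy{and}$ and the $\sy{s}_\chi$. Every
dependency pair goes strictly down in this order, except the one from
$\sy{h}^\sharp$ to $\sy{h}^\sharp$. So a chain eventually uses only this pair.
This gives a term $t$ with $t \to^* \sy{p}_1$, $t \to^* \sy{p}_2$ and
$T_{\varphi_0}(t) \to^* \sy{ok}$. By induction on terms and the observation on
families, a term that reduces to $\sy{p}_i$ consists of symbols $a^k$ on top of
either $\sy{e}^k$ or $\sy{p}_i$. As $t$ reduces to both constants, $t = w^k$ for
a word $w$, and $w$ satisfies $\varphi_0$. \qed
\end{proof}

Our formulas have no negation, and $\Box$ forgets the prefix of the word. Still,
they can describe the nested counters of Stockmeyer~\cite{Sto74}.

\begin{theorem}\label{thm:tower}
Termination of stratified MTRSs is \TOWER-complete.
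\end{theorem}

\begin{proof}
Membership follows from the time bound in the proof of Theorem~\ref{thm:main},
as the height is less than the number of sorts.

For hardness, let $N_1 = 2$ and $N_{j+1} = 2^{N_j}$. We are given $k \geq 1$ in
unary, a finite set of tiles with binary relations $H$ and $V$, and two special
tiles. The question is whether some rectangle with $N_k$ columns can be tiled
such that horizontal neighbours are related by $H$, vertical neighbours are
related by $V$, and the special tiles are in the first and the last cell. The
rows of a tiling can hold the configurations of a Turing machine working in
space $N_k$~\cite{vEB97}, so this problem is \TOWER-hard. By
Lemma~\ref{lem:logic}, and since \TOWER{} is closed under complement, it suffices
to express the problem by a formula of elementary size.

\emph{Encoding.}
The alphabet $\Lambda$ has bits $0_j,1_j$ of \emph{level} $j$ for
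$1 \leq j \leq k$, the tiles, of level $k+1$, and a letter $\$$ of level $k+2$. A
\emph{$1$-block} is a single bit of level~$1$, with the obvious value. A
\emph{$(j+1)$-block} is a word $\beta_0 C_0 \cdots \beta_{N_j-1} C_{N_j-1}$, where
the $\beta_i$ are bits of level $j+1$ and $C_i$ is the $j$-block with value $i$.
Its value has the binary digits $\beta_0 \cdots \beta_{N_j-1}$, most significant
first. We write a tiling as $\$$ followed by its tiles, row by row, each followed
by the $k$-block of its column number.

A word is \emph{well-shaped} if it begins with its only $\$$, every letter of
level $j+1 \geq 2$ is followed by a letter of level $j$, and no two letters of
level~$1$ are adjacent. The \emph{address} of a position of level $j+1$ is the
longest factor of letters of level at most $j$ that directly follows it. For
$j \leq k$, the address is \emph{zero} if all its letters of level $j$ are $0_j$,
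and \emph{full} if they are all $1_j$.

\emph{Quantifiers.}
We use two abbreviations, each time with a fresh marker $m$.
\begin{itemize}
\item ``For all $x \in X$: $\varphi$'' stands for
  $\exists m.(K \wedge \Box(K' \vee \varphi))$. Here $K$ says that $m$ marks
  exactly the positions in $X$, which does not include the first position, and
  $K'$ says that the word does not begin with a position marked $m$. So $\varphi$
  is evaluated on the suffix that begins at $x$.
\item ``For some $y \in Y$, marked $m$: $\varphi$'' stands for
  $\exists m.(K \wedge \varphi)$. Here $K$ says that $m$ marks exactly one
  position, which is in $Y$.
\end{itemize}
All sets $X$ and $Y$ below are defined by regular conditions on the current
suffix.

\emph{Comparing addresses.}
Consider a suffix that begins at a position $x$ of level $j+1$, in which $m$
marks a single later position $y$ of the same level. Assume that both addresses
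are $j$-blocks. We define $\mathit{eq}_j(m)$ to say that they are equal. For
$j = 1$ this is a regular condition. For $j > 1$ we take:
\begin{quote}
for all $x'$ of level $j$ in the address of $x$: for some $y'$ of level $j$ in
the address of $y$ with the same bit as $x'$, marked $m'$:
$\mathit{eq}_{j-1}(m')$.
\end{quote}
Note that $y$ lies to the right of $x'$, so its marker is still visible. The
formula is correct because each $(j-1)$-block is the address of exactly one bit
of level $j$ in a $j$-block.

Next, let $y$ be the first position after $x$ of level at least $j+1$. Assume
that $y$ has level $j+1$, and again that both addresses are $j$-blocks. We define
$\mathit{suc}_j$ to say that the value at $y$ is the value at $x$ plus one, modulo
$N_j$. For $j = 1$ this is regular. For $j > 1$ we use the formula above, with a
different condition on the bits: $x'$ and $y'$ carry different bits if and only
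if all later bits of level $j$ in the address of $x$ are $1_j$. On the suffix
that begins at $x'$, the position $y$ is the first of level above $j$, so all
conditions are regular.

\emph{The formula.}
Let $\varphi_0$ be the conjunction of the following, for $1 \leq j \leq k$.
\begin{enumerate}
\item The word is well-shaped.
\item Within the address of any position of level $j+2$, the first position of
  level $j+1$ has a zero address and the last has a full address. If $j < k$, no
  other one has a full address.
\item For all positions of level $j+1$ which are not such a last position:
  $\mathit{suc}_j$.
\item The first and last tile are the special ones, and every tile whose address
  is not full is related by $H$ to the next tile.
\item For all tiles $x$ outside the last row: for some tile $y$ in the next row
  to which $x$ is related by $V$, marked $m$: $\mathit{eq}_k(m)$. Here, a row
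  ends at each tile with a full address.
\end{enumerate}
Conditions 1, 2 and 4 are regular. By~1, the addresses of positions of level~$2$
are $1$-blocks. Suppose that the addresses of positions of level $j+1$ are
$j$-blocks. Then 2 and 3 say that, within the address of a position of level
$j+2$, they count from $0$ to $N_j - 1$: exactly once if $j < k$, and once for
each row if $j = k$. By induction, conditions 1--3 therefore describe exactly the
encodings of rectangles with $N_k$ columns. Conditions 4 and 5 say that the
rectangle is correctly tiled.

The formula has polynomially many markers, and its automata have polynomially
many states. So $\Delta$ and $\varphi_0$ can be computed in exponential time.
\qed
\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that termination of left-linear growing TRSs is decidable and
\EXP-complete. Following the idea of formative reductions, arguments are passed
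on unevaluated, and a finite profile records what they can still do. The same
method decides termination of stratified many-sorted systems, where the problem
is \TOWER-complete. In both cases, it also yields an automaton for the
terminating ground terms.

\parag{Related Work}
The closest result is that of Nagaya and Toyama~\cite{NT02}. For growing systems,
our algebra is essentially the deterministic automaton, with sets of patterns as
states, behind their reachability theorem. Their termination theorem relies on
the agreement between termination and innermost normalisation for almost
orthogonal systems. This agreement fails in Example~\ref{ex:running}, where all
innermost reductions are finite. What is new here is that profiles are exact for
entire chains, and that the construction extends to kept variables below
depth~$1$.

Takai, Kaji and Seki~\cite{TKS02} extend the theorem of Nagaya and Toyama to
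inverse finite path overlapping systems, but keep almost orthogonality. Durand,
S\'enizergues and Sylvestre~\cite{DSS10} decide termination for a class that
contains the linear growing systems, and require right-linearity. Wang and
Sakai~\cite{WS06} treat left-linear shallow systems by analysing how arguments
move through dependency pairs. Further decidable classes ask that right-hand
sides of rules~\cite{BGHT10} or of dependency pairs~\cite{USS10} are linear and
shallow. None of these classes contains Example~\ref{ex:running}. Conversely, we
do not claim to subsume them, except for their left-linear growing members.

Several of our tools have well-known relatives. Middeldorp~\cite{Mid01} uses
growing systems and tree automata to approximate the dependency graph;
Example~\ref{ex:graph} shows that even the exact dependency graph does not decide
termination. By Lemma~\ref{lem:postpone}, $\A$ is a quasi-model in the sense of
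semantic labelling~\cite{Zan95}. Demands are a first-order form of the
intersection types used in higher-order model checking~\cite{Kob09}.

\parag{Future Work}
For a fixed height $k \geq 1$, we do not know whether the bound of
Theorem~\ref{thm:main} is optimal. It would also be interesting to replace the
ranks by an analysis of the demands that actually arise, in order to cover all
left-linear inverse finite path overlapping systems. Finally, we have not
implemented the processor of Theorem~\ref{thm:processor}. A practical version
would probably have to build the profile graph on demand.

\begin{thebibliography}{99}

\bibitem{AG00}
T.~Arts and J.~Giesl. Termination of term rewriting using dependency pairs.
\emph{Theoretical Computer Science}, 236(1--2):133--178, 2000.

\bibitem{BGHT10}
L.~Bargu\~n\'o, G.~Godoy, E.~Huntingford, and A.~Tiwari. Termination of rewriting
with right-flat rules modulo permutative theories. \emph{Logical Methods in
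Computer Science}, 6(3:8), 2010.

\bibitem{DSS10}
I.~Durand, G.~S\'enizergues, and M.~Sylvestre. Termination of linear bounded term
rewriting systems. In \emph{Proc.\ RTA}, 2010.

\bibitem{vEB97}
P.~van Emde Boas. The convenience of tilings. In \emph{Complexity, Logic, and
Recursion Theory}. Marcel Dekker, 1997.

\bibitem{FK14}
C.~Fuhs and C.~Kop. First-order formative rules. In \emph{Proc.\ RTA-TLCA}, 2014.

\bibitem{GTS05}
J.~Giesl, R.~Thiemann, and P.~Schneider-Kamp. The dependency pair framework:
Combining techniques for automated termination proofs. In \emph{Proc.\ LPAR
2004}, 2005.

\bibitem{HL78}
G.~Huet and D.~Lankford. On the uniform halting problem for term rewriting
systems. Rapport Laboria 283, IRIA, 1978.

\bibitem{Jac96}
F.~Jacquemard. Decidable approximations of term rewriting systems. In
\emph{Proc.\ RTA}, 1996.

\bibitem{Kob09}
N.~Kobayashi. Types and higher-order recursion schemes for verification of
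higher-order programs. In \emph{Proc.\ POPL}, 2009.

\bibitem{Mid01}
A.~Middeldorp. Approximating dependency graphs using tree automata techniques. In
\emph{Proc.\ IJCAR}, 2001.

\bibitem{NT02}
T.~Nagaya and Y.~Toyama. Decidability for left-linear growing term rewriting
systems. \emph{Information and Computation}, 178(2):499--514, 2002. Conference
version in \emph{Proc.\ RTA}, 1999.

\bibitem{Sch16}
S.~Schmitz. Complexity hierarchies beyond elementary. \emph{ACM Transactions on
Computation Theory}, 8(1), 2016.

\bibitem{Sei94}
H.~Seidl. Haskell overloading is DEXPTIME-complete. \emph{Information Processing
Letters}, 52(2):57--60, 1994.

\bibitem{Sto74}
L.~Stockmeyer. \emph{The Complexity of Decision Problems in Automata Theory and
Logic}. PhD thesis, MIT, 1974.

\bibitem{TKS02}
T.~Takai, Y.~Kaji, and H.~Seki. Termination property of inverse finite path
overlapping term rewriting system is decidable. \emph{IEICE Transactions on
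Information and Systems}, E85-D(3), 2002.

\bibitem{Toy87}
Y.~Toyama. Counterexamples to termination for the direct sum of term rewriting
systems. \emph{Information Processing Letters}, 25(3):141--143, 1987.

\bibitem{USS10}
K.~Uchiyama, M.~Sakai, and T.~Sakabe. Decidability of termination and innermost
termination for term rewriting systems with right-shallow dependency pairs.
\emph{IEICE Transactions on Information and Systems}, E93-D(5):953--962, 2010.

\bibitem{WS06}
Y.~Wang and M.~Sakai. Decidability of termination for semi-constructor TRSs,
left-linear shallow TRSs and related systems. In \emph{Proc.\ RTA}, LNCS 4098,
pages 343--356, 2006.

\bibitem{Zan95}
H.~Zantema. Termination of term rewriting by semantic labelling.
\emph{Fundamenta Informaticae}, 24:89--105, 1995.

\end{thebibliography}

\end{document}
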